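\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of finiteness for the period map\\ of Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Szendr\H oi's theorem that only finitely many polarized Calabi--Yau threefolds of bounded degree share a period point. The boundary behaviour of the period map is controlled by the Schwarz lemma and a mean value argument. The set of period points is shown to be constructible; by an example, it need not be locally closed.
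\end{abstract}

\section*{Introduction}

The Hodge structures on the fibres of a smooth projective family define a holomorphic map from the base to a quotient $\D/\Gamma$ of a period domain. When the fibres have trivial canonical bundle, this map detects every infinitesimal deformation. To pass from this local fact to a finiteness statement, one has to know what happens at the boundary of the base.

A \emph{Calabi--Yau threefold} is a smooth projective threefold $X$ with trivial canonical bundle and $H^1(X,\OO_X)=H^2(X,\OO_X)=0$. Let $\CC_{b,\kappa}$ be the set of isomorphism classes of pairs $(X,L)$, where $X$ is a Calabi--Yau threefold with $h^{2,1}=b$ and $L$ is an ample invertible sheaf with $L^3\le\kappa$. The polarized Hodge structure on $H^3(X,\Z)$ defines a map $\phi_\kappa:\CC_{b,\kappa}\to\D/\Gamma$. Let $\Phi_\kappa$ be its image.

\begin{introthm}
Every fibre of $\phi_\kappa$ is finite. The set $\Phi_\kappa$ is constructible, and its closure is an analytic subspace of $\D/\Gamma$.
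\end{introthm}

The finiteness statement is the main theorem of Szendr\H oi \cite[Theorem 4.2]{Sz}, from which all the corollaries of that paper follow. His theorem also asserts that $\Phi_\kappa$ is locally closed. We do not prove this clause, because it is false: Theorem~\ref{counter} gives a counterexample with $b=5$. Constructibility takes its place.

The proof in \cite{Sz} builds a smooth quasi-projective cover of the moduli space, using unobstructedness, level structures, quotients by group actions and Viehweg's positivity theorems. It then applies the extension and properness theorems of Griffiths \cite[9.10, 9.11]{G3}. Recently Serebrennikov \cite{Se} extended two of the corollaries to all dimensions; see also Xu \cite{Xu}. He needs no moduli space and works over an arbitrary base of finite type, and we do the same. His argument rests on the algebraicity of period maps, proved by o-minimal methods \cite{BKT,BBT}, and on an isotriviality theorem of Ambro.

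We use none of these results. The whole analysis at the boundary is Lemma~\ref{extension}, an extension theorem of the kind proved by Kwack \cite{Kw}, Kiernan \cite{Ki} and Borel \cite{Bo}. Its starting point, that small circles around the boundary have short images, is classical and is also used by Griffiths. What we add is a way to conclude: the mean value of a holomorphic function over the torus $|z_i|=r_i$ does not depend on the radii, so the images of these tori cannot drift. We know of no reference for this argument. It gives extension and properness together, in any number of variables, and monodromy plays no role in it.

Section~\ref{families} contains two standard lemmas on families. The extension lemma is proved in Section~\ref{lemma} and applied to period maps in Section~\ref{period}. The Theorem and its corollaries follow in Section~\ref{finite}. Section~\ref{image} contains the counterexample, and nothing before it depends on it.

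\medskip
\noindent{\bf Conventions}\quad We work over $\C$, and complex spaces are reduced. Integral cohomology is taken modulo torsion whenever it is regarded as a lattice. We write $\Delta$ for the unit disc and $\Delta^*=\Delta\setminus\{0\}$. A subset of a complex space is \emph{constructible} if, near each point of the space, it is a finite union of differences of closed analytic subsets.

\section{Families of Calabi--Yau threefolds}\label{families}

\begin{lemma}\label{bounded}
There are finitely many smooth polarized families, over smooth connected quasi-projective varieties $B_1,\dots,B_k$, whose fibres represent exactly the elements of $\CC_{b,\kappa}$.
\end{lemma}

\begin{proof}
Smooth polarized threefolds with $L^3\le\kappa$ and $K_X\cdot L^2=0$ have finitely many Hilbert polynomials \cite{KM}. By Matsusaka's theorem \cite{Ma}, there is therefore an $m$ such that $L^m$ and $L^{m+1}$ are very ample for all of them. After general projection, these two sheaves embed $X$ in $\PP^7\times\PP^7$, with $L=\OO(-1,1)|_X$ and with one of finitely many Hilbert polynomials.

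In the corresponding Hilbert schemes, take the open set where the fibre is smooth and connected, $\OO(-1,1)$ is ample on it, $h^1(\OO)=h^2(\OO)=0$ and $h^{2,1}=b$. In this set, triviality of $K$ is the closed condition $h^0(K)>0$, $h^0(-K)>0$. Divide the resulting locus into finitely many smooth connected subvarieties.
\end{proof}

A given pair may occur many times in these families. The next lemma, a form of the infinitesimal Torelli theorem, makes this harmless.

\begin{lemma}\label{rigid}
Let $(X_s,L_s)$ be a family of polarized Calabi--Yau threefolds over a connected complex manifold. If the line $H^{3,0}(X_s)$ is flat for the Gauss--Manin connection, then all the pairs $(X_s,L_s)$ are isomorphic.
\end{lemma}

\begin{proof}
Let $\Omega$ be a local generator of $H^{3,0}$, and let $\rho(v)$ be the Kodaira--Spencer class of a tangent vector $v$. The $(2,1)$-component of $\nabla_v\Omega$ is the contraction of $\rho(v)$ with $\Omega$ \cite{G1}. Contraction with $\Omega$ is an isomorphism $T_{X_s}\to\Omega^2_{X_s}$, so $\rho$ vanishes identically. A family with $\rho=0$ and with $h^1(T_{X_s})$ constant is locally trivial \cite[Theorem 4.6]{Kod}, and here $h^1(T_{X_s})=h^{2,1}$ is constant. In a local trivialization the integral class $c_1(L_s)$ is constant, and it determines $L_s$ because $H^1(\OO)=0$.
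\end{proof}

\section{The extension lemma}\label{lemma}

For $r\in(0,1)^n$, let $T_r\subset(\Delta^*)^n$ be the torus $|z_1|=r_1,\dots,|z_n|=r_n$.

\begin{lemma}\label{extension}
Let $Y$ be a complex space, with a distance $d$ inducing its topology. Let $f:(\Delta^*)^n\to Y$ be a holomorphic map such that $\diam f(T_r)\to0$ as $r\to0$. If $f$ converges to a point $y\in Y$ along some sequence tending to $0$, then $f$ extends holomorphically to a neighbourhood of $0$.
\end{lemma}

\begin{proof}
Identify an open neighbourhood $W$ of $y$ with a closed analytic subset of the ball $|w|<5$ in $\C^N$, with $y=0$. For $a<5$, the set $W_a=\{w\in W:|w|\le a\}$ is compact. Hence there is a $\delta>0$ such that every subset of $Y$ which meets $W_4$ and has $d$-diameter less than $\delta$ lies in $W$ and has Euclidean diameter at most $1$. Choose $\epsilon$ so that $\diam f(T_r)<\delta$ for all $r\in(0,\epsilon)^n$.

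When $f(T_r)\subset W$, let $c(r)\in\C^N$ be the mean value of $f$ over $T_r$. Put
\[
R=\{\,r\in(0,\epsilon)^n \;:\; f(T_r)\subset W_4 \text{ and } |c(r)|\le2\,\}.
\]
This set is closed in $(0,\epsilon)^n$, since $W_4$ is compact. It is not empty: by hypothesis some $f(T_r)$ meets $W_1$, and then it lies in $W_2$.

It is also open. If $r\in R$, every point of $f(T_r)$ is within distance $1$ of the mean value, so $f(T_r)\subset W_3$. Thus $f$ maps a product of annuli around $T_r$ into $W_4$. On this product, $c$ is the constant term of the Laurent series of $f$, so it does not vary.

Therefore $R=(0,\epsilon)^n$. In other words, $f$ maps the set $0<|z_i|<\epsilon$ into the compact set $W_4\subset\C^N$, and Riemann's extension theorem applies.
\end{proof}

\section{The period map}\label{period}

Let $(V_\Z,Q)$ be the unimodular symplectic lattice of rank $2b+2$, and let $\Gamma$ be its automorphism group. Let $\D$ be the domain of Hodge filtrations $F^\bullet$ on $V_\C$ which are polarized by $Q$ and have Hodge numbers $(1,b,b,1)$. The group $\Gamma$ acts properly discontinuously, so $\D/\Gamma$ is a complex space. A smooth family of Calabi--Yau threefolds with $h^{2,1}=b$ over a manifold $B$ has a period map $\psi:B\to\D/\Gamma$, which lifts locally to horizontal holomorphic maps to $\D$ \cite{G1}.

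The only further fact we need about $\D$ is the Schwarz lemma \cite[\S9]{GS}: \emph{there is an invariant Hermitian metric on $\D$ such that horizontal holomorphic maps $\Delta\to\D$ do not increase lengths, where $\Delta$ has the Poincar\'e metric.} We give $\D/\Gamma$ the quotient distance.

\begin{proposition}[cf.\ Griffiths \cite{G3}]\label{proper}
Let $B$ be the complement of a normal crossing divisor in a projective manifold $\bar B$. Let $B^+\subset\bar B$ be the largest open set to which $\psi$ extends holomorphically. Then the extension $\psi^+:B^+\to\D/\Gamma$ is proper.
\end{proposition}

\begin{proof}
Suppose that points $s_\nu\in B^+$ tend to $s\in\bar B$ and that $\psi^+(s_\nu)$ converges. Since $\bar B$ is compact, it is enough to show that $s\in B^+$. Choose a coordinate polydisc $\Delta^n$ centred at $s$ with $(\Delta^*)^n\subset B$. Moving the $s_\nu$ slightly, we may assume that they lie in $(\Delta^*)^n$.

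The circle $|z|=r$ has length $2\pi/\log(1/r)$ in the Poincar\'e metric of $\Delta^*$. The Schwarz lemma, applied on the universal cover of $\Delta^*$ in one variable at a time, gives
\[
\diam\psi(T_r)\le\sum_{i=1}^n\frac{2\pi}{\log(1/r_i)} .
\]
By Lemma~\ref{extension}, $\psi$ extends to a neighbourhood of $s$.
\end{proof}

\section{Finiteness}\label{finite}

\begin{theorem}\label{main}
Fix $b\ge0$ and $\kappa\ge1$.
\begin{enumerate}
\item[(i)] For every $\xi\in\D/\Gamma$, only finitely many $(X,L)\in\CC_{b,\kappa}$ have period point $\xi$.
\item[(ii)] The set $\Phi_\kappa$ is constructible, and its closure is a closed analytic subspace of $\D/\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to treat one of the families of Lemma~\ref{bounded}. Let $B$ be its base. By Hironaka's theorem, $B$ has a compactification $\bar B$ as in Proposition~\ref{proper}.

(i) The fibre $(\psi^+)^{-1}(\xi)$ is compact, and it is analytic in the open set $B^+$. So it is a closed analytic subset of $\bar B$, and it is algebraic by Chow's theorem. Hence $\psi^{-1}(\xi)$ is a finite union of smooth connected subvarieties of $B$. On each of them the local lifts of $\psi$ take values in a discrete $\Gamma$-orbit, so they are constant. By Lemma~\ref{rigid}, each subvariety contributes a single element of $\CC_{b,\kappa}$.

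(ii) A proper holomorphic map takes closed analytic sets to closed analytic sets, and constructible sets to constructible sets. These are the theorems of Remmert and of Chevalley--Remmert \cite[Chapter V]{Lo}. Thus $\psi(B)$ is constructible, and its closure $\psi^+(B^+)$ is analytic.
\end{proof}

The three corollaries of \cite{Sz} follow from (i), by the same deductions as there.

\begin{corollary}
On a Calabi--Yau threefold $X$, the ample classes $L$ with $L^3\le\kappa$ form finitely many orbits under $\Aut(X)$.
\end{corollary}

\begin{proof}
The orbits are the isomorphism classes of the pairs $(X,L)$, and all these pairs have the same period point.
\end{proof}

\begin{corollary}
Up to isomorphism, only finitely many minimal models of a Calabi--Yau threefold carry an ample sheaf $L$ with $L^3\le\kappa$.
\end{corollary}

\begin{proof}
The minimal models are smooth Calabi--Yau threefolds with isomorphic polarized Hodge structures on $H^3$ \cite{Kol}.
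\end{proof}

\begin{corollary}
Suppose that no deformation of the Calabi--Yau threefold $X$ contains an elliptic quasi-ruled surface, in the sense of \cite{Wi}. Then only finitely many deformations of $X$, up to isomorphism, have a given period point.
\end{corollary}

\begin{proof}
Under this hypothesis ample classes stay ample under deformation \cite{Wi}, so one $\kappa$ serves for all deformations.
\end{proof}

\section{The image of the period map}\label{image}

The argument for local closedness in \cite{Sz} assumes that $\psi(B)$ is open in $\psi^+(B^+)$, and that a finite union of locally closed sets is locally closed. Neither step is valid in general, and the conclusion fails.

\begin{theorem}\label{counter}
For $b=5$ and all sufficiently large $\kappa$, the set $\Phi_\kappa$ is not locally closed in $\D/\Gamma$.
\end{theorem}

We shall find a curve in the closure of $\Phi_\kappa$ along which $F^3$ is constant. By Lemma~\ref{rigid}, only countably many of its points can lie in $\Phi_\kappa$. We arrange that one of them does.

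For a lattice $M$, we write $M^*$ for the dual and $M(k)$ for $M$ with its form multiplied by $k$. A \emph{root} is a vector of square $-2$, and $U$ is the hyperbolic plane. For the Torelli theorem and the surjectivity of the period map of K3 surfaces, see \cite[Chapter VIII]{BHPV}.

Let $\Lambda$ be the odd unimodular lattice of signature $(2,2)$. Call $\omega\in\Lambda_\C$ \emph{admissible} if $\omega^2=0$, $\omega\cdot\bar\omega>0$, and $\omega$ is orthogonal to no vector of square $-1$ in $\Lambda$. Such an $\omega$ makes $\Lambda$ a Hodge structure of weight two with $\Lambda^{2,0}=\C\omega$. For an elliptic curve $E$ and a smooth curve $C$ of genus two, put
\[
H(\omega,E,C)=\bigl(\Lambda\otimes H^1(E,\Z)\bigr)\oplus\bigl(\langle-1\rangle\otimes H^1(C,\Z)\bigr),
\]
where $\langle-1\rangle$ has type $(1,1)$. This is a point of $\D/\Gamma$ for $b=5$.

\begin{proposition}\label{smooth}
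Let $E$ be an elliptic curve without complex multiplication. There is a curve $C$ of genus two such that, for every admissible $\omega$, the point $H(\omega,E,C)$ is the period point of a Calabi--Yau threefold.
\end{proposition}

\begin{proof}
We use a threefold of type K, in the terminology of Oguiso and Sakurai. Hashimoto and Kanazawa \cite[\S3.2]{HK1}, \cite[\S3.2]{HK2} construct a K3 surface $S_0$ with an action of the symmetric group $G=\langle g,\iota\rangle$ of order six, with the following properties. The element $g$ is symplectic of order three, and the involutions act freely. The sublattice of $\Xi=H^2(S_0,\Z)$ on which $g=1$ and $\iota=-1$ is
\[
N=K(3)\oplus A,\qquad K=U\oplus U(2),\qquad A=A_2(-2).
\]
Recall also that an involution of a K3 surface is free exactly when its invariant and anti-invariant lattices are $U(2)\oplus E_8(-2)$ and $U\oplus U(2)\oplus E_8(-2)$ \cite[\S2.2]{HK1}.

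Let $e,f$ be the standard basis of $U\subset K$. The sublattice $K'=\langle e+f,e-f\rangle\oplus U(2)$ of $K$ is isomorphic to $\Lambda(2)$, and it contains all roots of $K$. We use it to regard $\omega$ as an element of $N_\C$.

\smallskip
\emph{Step 1: the threefold.} We claim that no root $r\in\Xi$ is orthogonal to both $\omega$ and $\Xi^G$. Given such a root, put $t=r+gr+g^2r$. This vector lies in the negative definite lattice $N\cap\omega^\perp$.

The lattice $(\Xi^g)^\perp$ is orthogonal to the two-form of $S_0$ and to a K\"ahler class, so it is negative definite and has no roots. Hence $t\ne0$, and $t^2=-6+6\,r\cdot gr<0$ gives $r\cdot gr\le0$. Moreover $r-gr\in(\Xi^g)^\perp$ has square $-4-2\,r\cdot gr$, so either $r=gr$ or $r\cdot gr=0$. Thus $N\cap\omega^\perp$ contains a vector of square $-2$ or $-6$, namely $r$ or $t$. But $N\cap\omega^\perp=(K\cap\omega^\perp)(3)\oplus A$. Nonzero vectors of the first summand have square at most $-12$ by admissibility, and squares in $A$ are divisible by $4$. This proves the claim.

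We can therefore choose a vector of positive square in $\Xi^G\otimes\R$ which is orthogonal to no root of $\omega^\perp$. There is a marked K3 surface $S$ with period $\omega$ on which this vector is a K\"ahler class. It is projective, since $\Xi^G$ contains a vector of positive square. By the Torelli theorem $G$ acts on $S$, and the involutions act freely by the criterion above.

Let $\iota$ act on $E$ by $-1$, and let $g$ act by translation by a point $\tau$ of order three. Then $G$ acts freely on $S\times E$. It preserves the holomorphic three-form, and no nonzero holomorphic one-form or two-form. So $X=(S\times E)/G$ is a Calabi--Yau threefold.

\smallskip
\emph{Step 2: the lattice splits.} Write $H_E=H^1(E,\Z)$. Pull-back identifies $H^3(X,\Z)$ with a sublattice $P$ of finite index in $N\otimes H_E$, and multiplies the form by $6$. By Poincar\'e duality, $P=6P^*\supset 6N^*\otimes H_E$. Now
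\[
N/6N^*=U/2U\oplus\Z/3,
\]
where the first summand comes from $K(3)$ and the second from $A$. The orders are coprime, so $P=P_K\oplus P_A$. By self-duality, $P_K$ has index $4$ in $K(3)\otimes H_E$ and $P_A$ has index $3$ in $A\otimes H_E$.

\smallskip
\emph{Step 3: the summand $P_K$.} Let $\Z^-$ be the sign local system on the Enriques surface $S/\iota$. We have $H^3(S/\iota,\Z^-)\cong H_1(\Z/2,\Z^-)=0$, so every class in $H^2(S/\iota,\Z/2)$ lifts to $H^2(S/\iota,\Z^-)$. Since $w_2(S/\iota)\ne0$, Wu's formula gives a twisted class of odd square (compare \cite{Al}). Its pull-back $y\in\Xi$ satisfies $\iota y=-y$ and $y^2\equiv2\bmod4$.

On the anti-invariant lattice $U\oplus U(2)\oplus E_8(-2)$, the quadratic form $x^2/2\bmod2$ factors through a hyperbolic plane over $\Z/2$. The vectors $e,f\in N$ give an isotropic basis of this plane, so $y$ maps to $e+f$. Hence $t=y+gy+g^2y\in N$ has odd product with both $e$ and $f$, and its class in $U/2U$ is $e+f$.

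Every $\beta\in H_E$ descends to a class with coefficients in $\Z^-$ on $(S\times E)/\iota$. So $y\otimes\beta$ descends to an integral class there. Pushing it forward to $X$ shows that $t\otimes\beta\in P$. It follows that $P_K\supset K'(3)\otimes H_E$, with equality by comparison of indices. After dividing the form by $6$, this summand is $\Lambda\otimes H_E$.

\smallskip
\emph{Step 4: the summand $P_A$.} This is the preimage of a line in $(A/6A^*)\otimes H_E=H_E/3H_E$. The group $SL_2(\Z)$ acts on the real torus $E$, and moving $\tau$ by one of its elements moves the line accordingly. So we may fix the line in advance, independently of $\omega$, and choose $\tau$ to produce it.

With its form divided by $-6$, the lattice $P_A$ is then the first cohomology of a fixed principally polarized abelian surface isogenous to $E^2$. The rotation of order three of $A$ acts trivially on $A/6A^*$, so it is an automorphism of this polarized surface. If the surface were a polarized product of elliptic curves, the rotation would preserve both factors. This is impossible, since they have no complex multiplication. By Weil's theorem, the surface is therefore the Jacobian of a smooth curve $C$ of genus two.
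\end{proof}

For $u=(u_0,\dots,u_4)$ with distinct entries, let $C_u$ be the curve $v^2=\prod_{j=0}^4(x-u_j)$.

\begin{proposition}\label{limit}
There are an integer $\kappa_0$ and admissible vectors $\omega_u$, depending only on $u_1,\dots,u_4$, such that $H(\omega_u,E,C_u)$ lies in the closure of $\Phi_{\kappa_0}$ for every $u$ and every elliptic curve $E$.
\end{proposition}

\begin{proof}
Write $E$ as $v^2=z(z-1)(z-\lambda)$. On $\PP^3$ with coordinates $t,x,y,z$, put
\[
q=t(x-u_1t)(x-u_2t)(y-u_3t)(y-u_4t),\qquad m=x-y,\qquad n=x-u_0t,
\]
and consider the double cover
\begin{equation}\label{octic}
w^2=q\cdot z\,(z-m)(z-\lambda m-\eta^2n).
\end{equation}
For small $\eta\ne0$, the branch locus consists of five planes through a point, with two triple lines, and three more planes in general position. This is arrangement no.~24 of \cite[\S2, Table 1]{CM}. Blowing up its singular strata gives a projective Calabi--Yau threefold $X_\eta$ with $h^{2,1}=5$. The blow-ups can be made in families, so all the $X_\eta$ have polarizations of degree at most some $\kappa_0$. We compute the limit of their periods as $\eta\to0$, using two open pieces of Borcea--Voisin type.

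\smallskip
\emph{Step 1: two double planes.} Let $S_1$ be the minimal resolution of the double plane branched along $qm=0$. Put $h=\zeta(\zeta-\mu)(\zeta-\lambda\mu-1)$, and let $S_2$ be the minimal resolution of the double cover of the $(\mu,\zeta)$-plane branched along $h=0$ and the line at infinity. Let $\sigma$ be the covering involution, and let $T_i\subset H^2(S_i,\Z)$ be its anti-invariant lattice.

The six lines $qm=0$ have two triple points and nine nodes. So $S_1$ is a K3 surface whose invariant lattice $M$ has rank $18$. All the fixed curves are rational. By Nikulin's formula \cite[Theorem 4.2.2]{Ni}, the discriminant group of $M$ is then $(\Z/2)^{22-18}$. Hence $T_1=\Lambda_1(2)$, with $\Lambda_1$ unimodular of signature $(2,2)$.

The lattice $M$ is spanned by fixed curves and pull-backs from $S_1/\sigma$, because an invariant line bundle descends after a twist by fixed curves. Take the three exceptional curves over the vertices of the triangle $m(x-u_1t)(y-u_3t)=0$. Half their sum lies in $M^*$ and has square $-3/2$. So the discriminant form of $T_1$ takes a non-integral value, and $\Lambda_1$ is odd. Thus $\Lambda_1\cong\Lambda$. Let $\omega_u$ be the period of $S_1$. It is admissible, since an algebraic root cannot be orthogonal to an invariant ample class.

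The surface $S_2$ is a weak del Pezzo surface of degree two. Its lattice $T_2$ has rank one and is even and $2$-elementary. So $T_2=\Lambda_2(2)$ with $\Lambda_2=\langle-1\rangle$.

Let $\ell$ be the line $m=0$ for $i=1$, and the line at infinity for $i=2$. Let $S_i^\circ\subset S_i$ be the complement of its preimage. We claim that the orthogonal projection $a\mapsto\bar a$ maps $H_2(S_i^\circ,\Z)$ onto $T_i^*$. It maps $H_2(S_i,\Z)$ onto $T_i^*$ by unimodularity. The preimage of $\ell$ consists of its strict transform $\tilde\ell$ and of exceptional curves $e_j$, which join $\tilde\ell$ to the strict transforms $\tilde\ell_j$ of the other branch lines. Given a class, add a multiple of $e_1$ to make it orthogonal to $\tilde\ell$. Then add multiples of the $\tilde\ell_j$ to make it orthogonal to the $e_j$. The projection is unchanged, and the new class comes from $S_i^\circ$.

\smallskip
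\emph{Step 2: a basis of cycles.} Put $C_1=E$ and $C_2=C_u$, and let $C_i^\circ$ be the complement of the ramification points. Let $Z_i$ be the free quotient of $S_i^\circ\times C_i^\circ$ by the product of the two involutions. The images in $Z_i$ of product cycles $a\times\gamma$ and $a'\times\gamma'$ have intersection number
\[
\bigl(a\cdot(a'-\sigma a')\bigr)(\gamma\cdot\gamma')=2(\bar a\cdot\bar a')(\gamma\cdot\gamma').
\]
Let $\bar a$ run through a basis of $T_i^*(2)\cong\Lambda_i$, and $\gamma$ through a basis of $H_1(C_i,\Z)$. We obtain eight cycles in $Z_1$ and four in $Z_2$, with the intersection forms of $\Lambda_i\otimes H_1(C_i,\Z)$.

Each $Z_i$ is the fibre at $\eta=0$ of a smooth family whose other fibres are open subsets of the $X_\eta$. For $Z_1$, take the part of \eqref{octic} where $m$ and the last three factors do not vanish. For $Z_2$, set $t=1$ and substitute $m=\eta^2n\mu$, $z=\eta^2n\zeta$, $w=\eta^3nw'$. The equation becomes
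\[
w'^2=n\,q(1,x,x-\eta^2n\mu)\,h(\mu,\zeta),
\]
and we take the part where $nq\ne0$. In both cases the singularities are locally products of a du Val singularity with a manifold, and we resolve them minimally.

So the twelve cycles move into $X_\eta$ for small $\eta$. The first eight stay away from the plane $m=0$, while the last four approach it, so the two groups are disjoint. Their intersection matrix is unimodular and $b_3(X_\eta)=12$. Hence they form a basis of $H_3(X_\eta,\Z)$ modulo torsion.

\smallskip
\emph{Step 3: the periods.} In this basis, the period vector of $dx\wedge dy\wedge dz/w$ is $\Pi=(\Pi_1,\eta\Pi_2)$. The factor $\eta$ comes from the substitution above, and $\Pi_1,\Pi_2$ are holomorphic in $(u,\lambda,\eta)$, also at $\eta=0$. There they are
\[
\Pi_1=\omega_u\otimes\frac{dz}{v},\qquad \Pi_2=c\,\frac{(x-u_0)\,dx}{v},
\]
where $c$ generates the periods of $d\mu\wedge d\zeta/\sqrt h$ on $S_2^\circ$. We have $c\ne0$. Indeed, an affine change of coordinates makes the lines $h=0$ real, and then the integral over the triangle which they bound is nonzero.

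The vector $\Pi_1$ depends on $\eta$ and $u_0$ only through $\eta^2$ and $\eta^2u_0$. Therefore, as $\eta\to0$,
\[
\partial_\eta\Pi\to\Bigl(0,\ c\,\frac{(x-u_0)\,dx}{v}\Bigr),\qquad
\eta^{-1}\partial_{u_0}\Pi\to\Bigl(0,\ -\frac c2\,\frac{dx}{v}\Bigr).
\]
These two limits span $F^2$ of the second summand of $H(\omega_u,E,C_u)$. The vector $\Pi$ and its derivatives in $u_1,\dots,u_4,\lambda$ tend to $(\omega_u\otimes dz/v,\,0)$ and its derivatives. The six lines have two moduli, so by the Torelli theorem the period map of $S_1$ has rank two at a general $u$. For such $u$, these limits span $F^2$ of the first summand.

Now $\Pi$ spans $F^3H^3(X_\eta)$, its first derivatives lie in $F^2H^3(X_\eta)$, and $F^1=(F^3)^\perp$. So for general $u$ the Hodge filtration of $X_\eta$ converges to that of $H(\omega_u,E,C_u)$. The proposition follows for all $u$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
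Take $E$ and $C$ as in Proposition~\ref{smooth}, and write $C=C_u$. Keep $u_1,\dots,u_4$ fixed, so that $\omega=\omega_u$ is fixed, and let $u_0$ vary in a small disc around its initial value. For large $\kappa$, the points $H(\omega,E,C_u)$ all lie in the closure of $\Phi_\kappa$ by Proposition~\ref{limit}. The initial one lies in $\Phi_\kappa$ by Proposition~\ref{smooth}.

If $\Phi_\kappa$ were locally closed, it would be open in its closure, so it would contain all these points after shrinking the disc. The curve $C_u$ varies in moduli. Hence $\Phi_\kappa$ would contain uncountably many points having lifts to $\D$ with one and the same line $F^3$.

On the other hand, consider the universal cover of a base $B_j$ from Lemma~\ref{bounded}. The locus where $H^{3,0}$ lies in the $\Gamma$-orbit of a given line is a countable union of analytic sets, hence of connected complex submanifolds. By Lemma~\ref{rigid}, it accounts for only countably many points of $\Phi_\kappa$. This is a contradiction.
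\end{proof}

The threefold of Proposition~\ref{smooth} has infinite fundamental group, which the definition in \cite{Sz} allows. We do not know whether local closedness also fails when only simply connected threefolds are admitted.

\begin{thebibliography}{99}
\small
\bibitem{Al} D. Allcock, The period lattice for Enriques surfaces, \emph{Math. Ann.} 317 (2000), 483--488.
\bibitem{BBT} B. Bakker, Y. Brunebarbe and J. Tsimerman, o-minimal GAGA and a conjecture of Griffiths, \emph{Invent. Math.} 232 (2023), 163--228.
\bibitem{BKT} B. Bakker, B. Klingler and J. Tsimerman, Tame topology of arithmetic quotients and algebraicity of Hodge loci, \emph{J. Amer. Math. Soc.} 33 (2020), 917--939.
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{Bo} A. Borel, Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem, \emph{J. Differential Geom.} 6 (1972), 543--560.
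\bibitem{CM} S. Cynk and C. Meyer, Geometry and arithmetic of certain double octic Calabi--Yau manifolds, \emph{Canad. Math. Bull.} 48 (2005), 180--194; arXiv:math/0304121.
\bibitem{G1} P. Griffiths, Periods of integrals on algebraic manifolds I, II, \emph{Amer. J. Math.} 90 (1968), 568--626, 805--865.
\bibitem{G3} P. Griffiths, Periods of integrals on algebraic manifolds III, \emph{Publ. Math. IH\'ES} 38 (1970), 125--180.
\bibitem{GS} P. Griffiths and W. Schmid, Locally homogeneous complex manifolds, \emph{Acta Math.} 123 (1969), 253--302.
\bibitem{HK1} K. Hashimoto and A. Kanazawa, Calabi--Yau threefolds of type K (I): classification, \emph{Int. Math. Res. Not.} (2017); arXiv:1409.7601.
\bibitem{HK2} K. Hashimoto and A. Kanazawa, Calabi--Yau threefolds of type K (II): mirror symmetry, \emph{Commun. Number Theory Phys.} 10 (2016); arXiv:1511.08778.
\bibitem{Ki} P. Kiernan, Extensions of holomorphic maps, \emph{Trans. Amer. Math. Soc.} 172 (1972), 347--355.
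\bibitem{Kod} K. Kodaira, \emph{Complex manifolds and deformation of complex structures}, Springer, 1986.
\bibitem{Kol} J. Koll\'ar, Flops, \emph{Nagoya Math. J.} 113 (1989), 15--36.
\bibitem{KM} J. Koll\'ar and T. Matsusaka, Riemann--Roch type inequalities, \emph{Amer. J. Math.} 105 (1983), 229--252.
\bibitem{Kw} M. H. Kwack, Generalization of the big Picard theorem, \emph{Ann. of Math.} 90 (1969), 9--22.
\bibitem{Lo} S. \L ojasiewicz, \emph{Introduction to complex analytic geometry}, Birkh\"auser, 1991.
\bibitem{Ma} T. Matsusaka, Polarized varieties with a given Hilbert polynomial, \emph{Amer. J. Math.} 94 (1972), 1027--1077.
\bibitem{Ni} V. V. Nikulin, Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections. Algebro-geometric applications, \emph{J. Soviet Math.} 22 (1983), 1401--1475.
\bibitem{Se} D. Serebrennikov, Constructibility aspects of the cone conjecture, arXiv:2604.27303.
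\bibitem{Sz} B. Szendr\H oi, Some finiteness results for Calabi--Yau threefolds, \emph{J. London Math. Soc.} 60 (1999), 689--699; arXiv:alg-geom/9708011. Statements are cited from the arXiv version.
\bibitem{Wi} P. M. H. Wilson, The K\"ahler cone on Calabi--Yau threefolds, \emph{Invent. Math.} 107 (1992), 561--583; erratum, 114 (1993), 231--233.
\bibitem{Xu} F. Xu, On finiteness of fiber space structures of klt Calabi--Yau pairs in dimension 3, arXiv:2501.10239.
\end{thebibliography}

\end{document}
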